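\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{addendum}[theorem]{Addendum}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\PP{\mathbb P}
\def\CB{\mathcal B}
\def\CM{\mathcal M}
\def\CP{\mathcal P}
\def\1{^{-1}}
\let\sminus\smallsetminus
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Min}{Min}

\title{Rigidity of the fundamental group of a trigonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Trigonal curve, fundamental group, CAT(0) complex, commensurability, Zariski multiplet, dessin d'enfants}
\subjclass{Primary: 14H30; Secondary: 14H50, 14H57, 20F65}

\begin{document}

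\begin{abstract}
We show that the fundamental groups of trigonal curves, unlike their Alexander polynomials, obey no finiteness theorem. The group of the curve defined by a simplicial triangulation of the sphere acts geometrically on a two-dimensional CAT(0) complex. For flag triangulations, any finite index subgroup determines the curve up to complex conjugation. As a consequence, there are exponentially large Zariski multiplets of irreducible plane curves with pairwise incommensurable groups, and such groups detect the absolute Galois group up to complex conjugation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A \emph{trigonal curve} is a reduced curve $C$ in a Hirzebruch surface $\Sigma_d$ that avoids the exceptional section $E$ and has degree three over the base. Its \emph{group} is $\pi_1(\Sigma_d\sminus(C\cup E))$. This group has three generators, and its relations come from a subgroup of the braid group $\mathbb B_3$, which has genus zero unless $C$ is isotrivial. Degtyarev suggested \cite[Speculation~1.2.1]{Dihedral} that the genus zero condition should strictly bound the complexity of these groups. In \cite[\S1.1]{Alexander} he raised the problem of characterizing them.

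The known results support this expectation. Irreducible curves have finitely many dihedral quotients \cite{Dihedral}. If they are not isotrivial, their Alexander polynomials take four nontrivial values, and the roots of the $({\bmod}\,p)$-Alexander polynomials have bounded order \cite{Alexander,AlexanderII}; see also \cite{Ucer}. The exponentially many plane curves obtained from trigonal ones in \cite{kplets} all have abelian groups.

We show that the groups themselves behave in the opposite way. On a large class of curves the fundamental group is a \emph{complete} invariant, and it satisfies an analog of Mostow rigidity.

\subsection{The subject}
By a \emph{triangulation} we mean a simplicial complex $T$ homeomorphic to the oriented $2$-sphere. Isomorphisms of triangulations may reverse the orientation. We denote by $2d$ the number of faces, so that $T$ has $3d$ edges and $d+2$ vertices, and by $k(v)$ the valency of a vertex $v$. A triangulation is \emph{flag} if it is not the tetrahedron and each cycle of three edges bounds a face. In this case no four vertices are pairwise adjacent, and all $k(v)\ge4$.

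The graph dual to $T$ is the dessin of a Belyi function $j\colon\PP^1\to\PP^1$ of degree $6d$. It has a triple zero in each face, a double value $1$ on each edge, and a pole of order $k(v)$ at each vertex $v$. Hence $j=p^3/(p^3+q^2)$, where $p,q\in\bar\Q[x_0,x_1]$ are coprime forms of degrees $2d$ and $3d$. Put
\[
f=y^3+3p(x_0,x_1)\,y+2q(x_0,x_1).
\]
Regard $\Sigma_d\sminus E$ as the quotient of $(\C^2\sminus0)\times\C$ by $\C^*$, acting with weights $(1,1,d)$. The objects of this paper are the trigonal curve $C_T=\{f=0\}$ and its group
\[
G_T=\pi_1(\Sigma_d\sminus(C_T\cup E)).
\]
The curve is maximal in the sense of \cite{kplets}. Its singular fibers lie over the vertices of $T$. The fiber over $v$ meets the curve at a singular point of type $\mathbf A_{k(v)-1}$ and at one smooth point.

\subsection{Principal results}
Two groups are called \emph{commensurable} if they have isomorphic subgroups of finite index.

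\begin{theorem}\label{th.cat}
For any triangulation $T$, the group $G_T$ acts properly and cocompactly on a two-dimensional {\rm CAT(0)} complex of equilateral triangles. It has a torsion free subgroup of index $3d$ and Euler characteristic $3(d-1)^2$. The complement $\C^3\sminus\{f=0\}$ is aspherical.
\end{theorem}

\begin{theorem}\label{th.rigid}
Let $T$, $T'$ be flag triangulations. Up to conjugation in $G_{T'}$, any isomorphism between finite index subgroups of $G_T$ and $G_{T'}$ is induced by a holomorphic or anti-holomorphic isomorphism $(\Sigma_d,C_T)\to(\Sigma_{d'},C_{T'})$. One has $\Out G_T\cong\Aut T$, and the following are equivalent:
\begin{enumerate}
\item $G_T$ and $G_{T'}$ are commensurable;
\item $C_{T'}$ is isomorphic to $C_T$ or to its complex conjugate;
\item $T$ and $T'$ are isomorphic.
\end{enumerate}
\end{theorem}

\begin{addendum}\label{add.plane}
Let $g(x_0,x_1,x_2)$ be a generic form of degree $d$. The plane curve $D_T=\{g^3+3pg+2q=0\}$ has degree $3d$, its singularities are $d$ points $\mathbf A_{k(v)-1}$ for each vertex $v$, and $\pi_1(\PP^2\sminus D_T)\cong G_T$. The same group is realized by a plane curve of degree $3d$ with a point of multiplicity $3d-3$.
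\end{addendum}

\begin{corollary}\label{cor.many}
As $d\to\infty$, there are at least $(27/4)^{d-o(d)}$ irreducible trigonal curves in $\Sigma_d$ with the same singular fibers, trivial Alexander modules, and pairwise incommensurable groups. These groups also belong to a Zariski multiplet of irreducible plane curves of degree $3d$ with type $\mathbf A$ singularities only.
\end{corollary}

\begin{corollary}\label{cor.Galois}
For each $\alpha\in\bar\Q$ there is an irreducible curve $C$ over $\bar\Q$ with the following property: for $\sigma,\sigma'\in\Gal(\bar\Q/\Q)$, the groups of $C^\sigma$ and $C^{\sigma'}$ are incommensurable unless $\sigma\alpha$ and $\sigma'\alpha$ are equal or complex conjugate. One can take for $C$ either a trigonal curve or a plane curve with type $\mathbf A$ singularities only.

In particular, each $\sigma$ other than the identity and complex conjugation changes the commensurability class of the group of such a curve.
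\end{corollary}

Theorems~\ref{th.cat} and~\ref{th.rigid} are proved in Subsections~\ref{proof.cat} and~\ref{proof.rigid}, Addendum~\ref{add.plane} in Subsection~\ref{proof.plane}, and the corollaries in Section~\ref{S.cor}.

\subsection{Ramifications and speculations}
Degtyarev's speculation is informal. The theorems rule out its natural precise forms. There is no finite list of groups, even up to commensurability. Nor is there a bound on the number of relations: $\dim H_2(G_T;\Q)=d-2$ if $C_T$ is irreducible, see Subsection~\ref{proof.cat}. By Corollary~\ref{cor.many}, the Alexander module need not see any of this.

Zariski multiplets of exponential size first appeared in \cite{kplets}, with abelian groups. L\"onne and Penegini \cite{LP1} used the group, together with the class of a meridian, to distinguish multiplets of irreducible curves of subexponential size. In \cite{LP2} they proved that $\Gal(\bar\Q/\Q)$ acts faithfully on the components of the equisingular strata of irreducible plane curves. Conjugate line arrangements with non-isomorphic groups were found in \cite{ACGM}. What Corollaries~\ref{cor.many} and~\ref{cor.Galois} add is that irreducible curves are separated by the abstract group, and even by each of its finite index subgroups. Other examples of CAT(0) groups of plane curves are given in \cite{BLZ}.

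We do not describe the groups of all trigonal curves: Theorem~\ref{th.cat} uses the absence of loops and multiple edges in $T$. We do not know whether the groups $G_T$ are residually finite. Note that conjugate curves, such as those in Corollary~\ref{cor.Galois}, have groups with isomorphic profinite completions.

\subsection{Idea of the proof}
In Section~\ref{S.curves} we rewrite the Zariski--van Kampen presentation, using as generators the members of \emph{all} geometric bases of a fiber. This gives one generator for each vertex of $T$ and one triangular relation for each face. In Section~\ref{S.cat} we compute the vertex link of the resulting complex. It is the cyclic covering of the graph of $T$ whose monodromy along a cycle is the \emph{area} enclosed, modulo the total area $2d$. This description yields nonpositive curvature at once.

In Section~\ref{S.local} we use the link to classify the elements with large centralizers. In Section~\ref{S.rigid} we rebuild the complex, and then $T$, from the commutation graph of these elements.

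Several ingredients have predecessors. The generators are those of Bessis's dual presentation of the free group \cite{Bessis}. The complex is modelled on the triangle complexes of Brady and McCammond \cite{BM} and on Brady's complex for $\mathbb B_4$ modulo its center, see \cite{BP}. The use of a commutation graph follows Ivanov \cite{Ivanov} and, in dimension two, Crisp \cite{Crisp}.

\section{Trigonal curves}\label{S.curves}

In this section we find a presentation for $G=G_T$. Put $W=\C^3\sminus\{f=0\}$.

\subsection{The braid monodromy}
Let $\CP\subset\C^2$ be the space of cubics $y^3+3py+2q$ with simple roots, so that $\pi_1(\CP)=\mathbb B_3$. Fix a generic base cubic and a geometric basis $(a,b,c)$ for the group of the complement of its roots, based at a large real number. The product $\rho=abc$ is a large circle.

The group $\mathbb B_3$ is generated by a half twist $s$ and a cube root $r$ of a full twist, subject to $srs=r^2$. The element $z=r^{-3}$ is central. The transport along $s$ and $r$ changes the basis by the Hurwitz moves
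\begin{equation}\label{eq.moves}
s\colon(a,b,c)\mapsto(b,b\1ab,c),\qquad
r\colon(a,b,c)\mapsto(b,c,\rho\1a\rho).
\end{equation}

Let $l_v\subset\C^2$ be the line corresponding to a vertex $v\in\PP^1$, and let $U$ be the complement of all these lines.

\begin{lemma}\label{lem.cover}
The map $\Phi=(p,q)\colon U\to\CP$ is a connected unramified covering. Its fiber $\CB$, regarded as a $\mathbb B_3$-set, has the following properties:
\begin{enumerate}
\item all cycles of $z$ have length $d$;
\item $\CB/z$ is the set of corners of the faces of $T$, where $r$ permutes cyclically the corners of each face and $s$ those at each vertex;
\item each cycle of $s$ in $\CB$ lying over a vertex $v$ has length $k(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $p,q$ are coprime, $\Phi\colon\C^2\to\C^2$ is finite. The form $p^3+q^2$ vanishes to order $k(v)$ along $l_v$, so $k(v)$ is the ramification index of $\Phi$ there. The Jacobian of $\Phi$ has degree $5d-2=\sum_v(k(v)-1)$; hence there is no other ramification. As $s$ is a meridian of the discriminant, this also gives~(3).

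A full twist is the loop $(\lambda^2p,\lambda^3q)$, $|\lambda|=1$. Thus $z$ multiplies the points of $\CB\subset\C^2$ by a primitive $d$-th root of unity, which gives~(1). The quotient $\CB/z$ is a generic fiber of $j$, and $r$, $s$ project to loops about $j=0$ and $j=\infty$. So (2) is the usual description of the monodromy of $j$ by its dessin.
\end{proof}

\subsection{Triples}
Let $\CM=\CB/s$, and denote by $\{\beta\}$ the class of $\beta\in\CB$. By Lemma~\ref{lem.cover}, all cycles of $z$ in $\CM$ have length $d$, and $\CM/z$ is the set of vertices of $T$. The vertex $\bar m$ under $m\in\CM$ is called its \emph{label}.

To $\beta\in\CB$ assign the \emph{triple}
\[
(a,b,c)=(\{r^{-2}\beta\},\{r\1\beta\},\{\beta\})\in\CM^3.
\]
The labels $\bar a,\bar b,\bar c$ are the vertices of a face. The relation $srs=r^2$ gives $r^{-2}s=s\1r\1$. Hence the triples of $r\beta$, $r\1\beta$, and $s\beta$ are, respectively,
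\begin{equation}\label{eq.triples}
(b,c,z\1a),\qquad(zc,a,b),\qquad(b,b',c)\quad\text{for some $b'\in\CM$}.
\end{equation}
The faces of $\beta$ and $s\beta$ traverse their common edge $\bar b\bar c$ in opposite directions. Therefore the cyclic orders $(\bar a,\bar b,\bar c)$ define an orientation of the sphere. We call it \emph{positive}; whether it is the complex one is immaterial.

The map $\beta\mapsto\bar a\bar b$ identifies $\CB/z$ with the set of directed edges of $T$. In particular, $\beta$ is determined by the pair $(a,b)$, and we identify $\beta$ with its triple.

\subsection{The fundamental group}

\begin{proposition}\label{prop.pres}
One has
\[
\pi_1(W)=\langle\,\rho,\ \CM\mid abc=\rho\ \text{for all triples $(a,b,c)$}\,\rangle.
\]
In this group $zm=\rho m\rho\1$ for all $m\in\CM$, and each triple is a geometric basis of a fiber and generates the group. Furthermore, $G=\pi_1(W)/\rho^d$.
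\end{proposition}

\begin{proof}
The projection $W\to\C^2$ has a continuous section with $y$ real and larger than the moduli of all roots. It is contractible, and we use it as the base point. Over $U$, the projection is a fibration induced from $\CP$, and the fundamental group is the semidirect product of the group of a fiber and $\pi_1(U)$.

Passing to $W$ kills the meridians of the irreducible hypersurfaces $W\cap(l_v\times\C)$. They can be chosen in the section, where they normally generate $\pi_1(U)$. Thus $\pi_1(W)$ is generated by the standard bases $(a_\beta,b_\beta,c_\beta)$ of the fibers over the points $\beta\in\CB$. The only relations express the bases at $s\beta$ and $r\beta$ through that at $\beta$ by \eqref{eq.moves}.

Equivalently, all products $a_\beta b_\beta c_\beta$ are equal to one element $\rho$, and
\[
a_{r\beta}=b_\beta,\qquad b_{r\beta}=c_\beta,\qquad
c_{s\beta}=c_\beta,\qquad a_{s\beta}=b_\beta.
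\]
The first three relations leave one generator for each element of $\CM$, and the last one then follows from \eqref{eq.triples}. This is the stated presentation. The equalities $(zc)ab=abc=\rho$ give $zc=\rho c\rho\1$.

The axis $x_0=x_1=0$ has codimension two in $W$, and its complement is a principal $\C^*$-bundle over $\Sigma_d\sminus(C_T\cup E)$. So $G$ is the quotient of $\pi_1(W)$ by the class of an orbit. Computed on the axis, this class is $\rho^d$.
\end{proof}

Let $\beta=(a,b,c)$, $v=\bar c$, and $k=k(v)$. By \eqref{eq.triples}, one has $s^i\beta=(a_i,a_{i+1},c)$, $i\in\Z/k$, where $a_0=a$ and $a_1=b$. In the group,
\begin{equation}\label{eq.local}
a_ia_{i+1}=ab,\qquad a_{i+2}=(ab)\1a_i(ab),\qquad[(ab)^k,a_i]=1.
\end{equation}
The half twist $s$ exchanges the roots encircled by $a$ and $b$. Hence $ab$ is freely homotopic to a loop, in a fiber close to $v$, about the two points of $C_T$ that merge over $v$.

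\subsection{The Alexander module}
Call a function from the vertices of $T$ to $\Q$ \emph{balanced} if its sums over the faces are all equal. Such a function takes equal values at the two vertices opposite to any edge. Hence it is determined by its values on one face, and it is constant on the neighbors of a vertex of odd valency. If two adjacent vertices have odd valency, all balanced functions are constant. These remarks remain valid if multiple edges are allowed.

Let $\deg\colon\pi_1(W)\to\Z$ send each $m\in\CM$ to $1$. The \emph{Alexander module} is the abelianized kernel of $\deg$, with $t$ acting as conjugation by an element of degree one.

\begin{lemma}\label{lem.Alexander}
The curve $C_T$ is irreducible if and only if all balanced functions are constant. If the vertices of some face have pairwise coprime valencies, then $C_T$ is irreducible and its Alexander module is trivial.
\end{lemma}

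\begin{proof}
By Proposition~\ref{prop.pres}, the balanced functions form the space $H^1(W;\Q)$, whose dimension is the number of components of $C_T$. This proves the first statement and, since two of any three pairwise coprime numbers are odd, the irreducibility in the second one.

In the notation of \eqref{eq.local}, the classes $e_i=[a_{i+1}a_i\1]$ satisfy $e_{i+1}=-t\1e_i$ and $\sum_ie_i=0$. So $[ba\1]$ is annihilated by $\varphi_{k}=\sum_{i=0}^{k-1}(-t)^{-i}$, where $k=k(\bar c)$.

Take a triple $\beta=(a,b,c)$ over the given face and apply this to $\beta$, $r\beta$, and $r\1s\1r\beta=(a,bcb\1,b)$. We find that the classes
\[
u_1=[ba\1],\qquad u_2=[cb\1],\qquad[bcb\1a\1]=u_1+tu_2
\]
are annihilated by $\varphi_{k(\bar c)}$, $\varphi_{k(\bar a)}$, and $\varphi_{k(\bar b)}$, respectively. By the Euclidean algorithm, any two of these polynomials generate the unit ideal of $\Z[t,t\1]$. Each class is also annihilated by the product of the two other polynomials. Hence $u_1=u_2=0$, and these classes generate the module.
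\end{proof}

\subsection{Proof of Addendum~\ref{add.plane}}\label{proof.plane}
The argument is of the kind used in \cite{Shimada}. Let $V$ be the complement of $\{f=0\}$ in the smooth part of the weighted projective space $\PP(1,1,1,d)$ with coordinates $x_0,x_1,x_2,y$. It is a free $\C^*$-quotient of $W\times\C$ with a subset of codimension three removed. As above, $\pi_1(V)=G$.

The forms of weight $d$ embed $V$ into a projective space, and a generic hyperplane section $\{y=g\}$ is isomorphic to $\PP^2\sminus D_T$. A smooth connected quasi-projective variety of dimension at least three has the same fundamental group as its generic hyperplane section \cite[Part~II, \S\S1.2, 5.1]{GM}. This gives the group of $D_T$. The surface $\{f=0\}$ is a cone over $C_T$. By Bertini's theorem, $\{y=g\}$ misses its vertex and is transversal to its smooth part and to its singular generatrices, meeting each of the latter $d$ times. This gives the singularities.

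For the last statement, choose coordinates with $q(0,1)\ne0$ and take $g=x_0^{d-1}x_2$. The resulting curve has multiplicity $3d-3$ at $(0:0:1)$ and coincides with $C_T$ in the chart $x_0=1$. Both complements are obtained from the affine one by adding an irreducible curve, and in both cases its meridian is a large circle in the line $y=0$. So the groups agree.
\qed

\section{Proof of Theorem~\ref{th.cat}}\label{S.cat}

In this section $T$ is still an arbitrary triangulation.

\subsection{The complex}
Choose an element $m_v\in\CM$ over each vertex and a triple over each face. By Proposition~\ref{prop.pres}, the group $G$ is generated by $\rho$ and the $m_v$, subject to $\rho^d=1$ and to $abc=\rho$ for the chosen triples, where $z^im_v$ is spelled $\rho^im_v\rho^{-i}$. Indeed, the triples over one face form an orbit of $r$, and their relators are conjugate. The homomorphism $\deg\colon G\to\Z/3d$ sends $\rho$ to $3$, so $\rho$ has order exactly $d$.

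In the Cayley complex of this presentation, contract each coset $g\langle\rho\rangle$, together with its $\rho$-edges and $\rho^d$-cells, to a point. The result is a simply connected complex of triangles $K$. Its edges are directed, and the boundary of each triangle is a directed cycle.

The group $G$ is transitive on the vertices of $K$, and the base vertex $o$ has stabilizer $\langle\rho\rangle$. It acts freely on the edges and triangles. The orbits of edges are \emph{labelled} by the vertices of $T$, and those of triangles by the faces of $T$.

The edges leaving $o$ are indexed by $m\in\CM$. The edge $[m]$ ends at $mo$, and $\rho[m]=[zm]$. The edges entering $o$ are the $m\1[m]$. Each triple $\beta=(a,b,c)$ defines a triangle $[\beta]$ with consecutive sides
\[
[a],\qquad a[b],\qquad ab[c],
\]
and $[\beta]=a[r\beta]$. The corners at $o$ are indexed by the triples: the corner of $a\1[\beta]$ lies between $a\1[a]$ and $[b]$.

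\subsection{The link}
Thus the link $L$ of $o$ is a bipartite graph. For each $m\in\CM$ it has an incoming vertex $m^-$ and an outgoing vertex $m^+$, and for each triple $(a,b,c)$ it has an edge $a^-b^+$. The labels define a map from $L$ to the $1$-skeleton $T^1$. Put
\[
\tau(m^-)=m^+,\qquad\tau(m^+)=(zm)^-.
\]

\begin{lemma}\label{lem.link}
The map $L\to T^1$ is a connected regular covering with deck group $\langle\tau\rangle\cong\Z/2d$. If a simple cycle in $T^1$ is the positive boundary of a disk of $n$ faces, its lift starting at a vertex $\zeta$ ends at $\tau^n\zeta$.
\end{lemma}

\begin{proof}
Write $a\to b$ if $a^-b^+$ is an edge. By \eqref{eq.triples}, a triple $(a,b,c)$ gives $a\to b$, $b\to c$, and $zc\to a$. The last rule, applied to the triple $(b,b',c)$, also gives $zc\to b$.

Every pair $b\to c$ ends some triple. Hence $\tau$ takes each edge $b^-c^+$ to an edge, namely $b^+(zc)^-$, and is an automorphism. It permutes cyclically the $2d$ vertices over each vertex of $T$, and therefore also the $2d$ edges over each edge. So $L\to T^1$ is a regular covering.

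The positive boundary of the face $(\bar a,\bar b,\bar c)$ lifts to the path
\[
a^-,\quad b^+,\quad(zc)^-,\quad a^+,
\]
whose monodromy is $\tau$. In particular, $L$ is connected. As the deck group is abelian, the monodromy is additive on $H_1(T^1)$, and the last statement follows.
\end{proof}

\begin{corollary}\label{cor.girth}
The graph $L$ has no cycles of length less than six.
\end{corollary}

\begin{proof}
Since $L$ is bipartite, such a cycle has length two or four. It projects to a closed path without backtracking in the simple graph $T^1$, which can only be a simple cycle of length four. A simple cycle encloses $n$ faces with $0<n<2d$, so its lifts are not closed.
\end{proof}

\subsection{Proof of Theorem~\ref{th.cat}}\label{proof.cat}
Make all triangles of $K$ equilateral with side $1$. By Corollary~\ref{cor.girth} and Gromov's link condition \cite[Chapter~II.5]{BH}, the complex is CAT(0). The action of $G$ is proper and cocompact. The kernel $G_0$ of $\deg\colon G\to\Z/3d$ meets the vertex stabilizers trivially. Hence it acts freely, is torsion free, and
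\[
\chi(K/G_0)=3-3d(d+2)+6d^2=3(d-1)^2.
\]

The map $f\colon W\to\C^*$ is a locally trivial fibration inducing $\deg$. Its fiber $N=\{f=1\}$ is therefore connected. As $\rho^d$ is central of degree $3d$, one has $\pi_1(N)\cong G_0$.

The surface $N$ meets the axis at three points, and the rest of it covers $\Sigma_d\sminus(C_T\cup E)$ with degree $3d$. The latter space has Euler characteristic $-4+(d+2)$. Thus
\[
\chi(N)=3+3d(d-2)=\chi(K/G_0).
\]

Being smooth and affine, $N$ is homotopy equivalent to a finite $2$-complex. Let $C_*$ be the chain complex of its universal covering, and let $Z_1\subset C_1$ be the module of cycles. Schanuel's lemma gives an isomorphism of $\Z[G_0]$-modules
\[
Z_1\oplus C_1(K)\oplus C_0\cong C_2(K)\oplus C_1\oplus C_0(K).
\]
So $Z_1$ is projective and $C_2\cong\pi_2(N)\oplus Z_1$. Adding $\pi_2(N)$ to both sides and comparing the Euler characteristics, we obtain $\pi_2(N)\oplus\Z[G_0]^n\cong\Z[G_0]^n$ for some $n$.

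By Kaplansky's theorem \cite{Kaplansky}, a surjective endomorphism of a free module of finite rank over an integral group ring is injective. Hence $\pi_2(N)=0$, and both $N$ and $W$ are aspherical.
\qed

\medskip
Note also that $H_*(G;\Q)=H_*(K/G;\Q)$ and $\chi(K/G)=d-1$. If $C_T$ is irreducible, then $H_1(G;\Q)=0$, and so $\dim H_2(G;\Q)=d-2$.

\section{Local geometry of the complex}\label{S.local}

In this and the next section, \emph{$T$ is flag}. Our first goal is to find the elements of $G$ with large centralizers.

\subsection{Settings}
A \emph{line} is a bi-infinite geodesic in $K$, and a \emph{flat} is an isometrically embedded plane. We use the following facts, see \cite[Chapters II.2--II.7]{BH}.

A locally isometric map of a convex plane domain to $K$ is an isometric embedding. The union $P(\ell)$ of the lines parallel to a line $\ell$ is convex and splits as $\R\times S$. Since $\dim K=2$, the factor $S$ is a tree. Each point at infinity of $P(\ell)$, other than the ends of $\ell$, is determined by an end of $S$ and by its angle with $\ell$.

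An element $g\in G$ of infinite order translates a line. The union $\Min g$ of all such lines is the product of $\R$ and a subtree of $S$, and the centralizer of $g$ acts on it cocompactly \cite{Ruane}. A subgroup $\Z^2\subset G$ acts by translations on some flat.

\subsection{Hexagons in the link}

\begin{lemma}\label{lem.hex}
\begin{enumerate}
\item In each hexagon of $L$, two opposite vertices have the same label. The two halves of the hexagon, traversed consecutively, go around two faces of $T$, one positively and the other negatively.
\item Two vertices of $L$ at distance three are joined by at least three paths of length three if and only if they are of the form $\zeta$, $\tau\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projection of the hexagon has no backtracking and, by Lemma~\ref{lem.link}, is not a simple cycle. A label can repeat only at opposite vertices. The halves project to cycles of length three, which bound faces. Their monodromies $\tau^{\pm1}$ must cancel.

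(2) If the vertices have the same label $v$, each path goes around a face at $v$. Then the vertices are $\zeta$, $\tau\zeta$, and such a pair is joined by $k(v)$ paths.

Assume that the labels are $u\ne w$ and that there are three paths, projecting to $up_iq_iw$, $i=1,2,3$. By Corollary~\ref{cor.girth}, the $p_i$ are distinct, the $q_i$ are distinct, and any two paths form a hexagon. By (1), for $i\ne j$ one has $p_i=q_j$ or $p_j=q_i$. This forces $(q_1,q_2,q_3)$ to be a nontrivial cyclic permutation of $(p_1,p_2,p_3)$. Then $u,p_1,p_2,p_3$ are pairwise adjacent, which is impossible.
\end{proof}

\subsection{Special lines}
The automorphism $\tau$ commutes with the stabilizer of $o$, because $\rho$ acts on $L$ as $\tau^2$. Hence $\tau$ is well defined on the link of every vertex.

Suppose that a directed edge path enters a vertex in the direction $\zeta$ and leaves it in the direction $\zeta'$. We say that this vertex of the path has \emph{type $\mu$} if $\zeta'=\tau\zeta$ and \emph{type $\delta$} if $\zeta'=\tau\1\zeta$. A bi-infinite path all of whose vertices have one of these types is called \emph{special}. It is a line, since $\zeta$ and $\zeta'$ are at distance three, and all its edges have the same label.

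A special line is \emph{pure} if all its vertices have the same type. Accordingly, we speak of $\mu$-lines and $\delta$-lines. Each edge lies in exactly one pure line of each type. The $\mu$-line and the $\delta$-line through $[m]$ are shifted one edge forward by $m$ and $m\rho\1$, respectively. The element of $G$ shifting a pure line in this way is called its \emph{generator}; it generates the stabilizer of the line. For a triple $(a,b,c)$, the $\delta$-line through $[c]$ has generator $(ab)\1$ and contains the edge $ab[c]$.

A \emph{strip} along a line $\ell$ is an isometrically embedded row of triangles with one side $\ell$. Both sides are directed the same way. At each of its vertices, a strip defines a path of length three in the link, from the incoming to the outgoing edge of the side. The projection of this path to $T$ is called the \emph{trace}.

For a vertex $v$ of $T$, number its neighbors $w_j$, $j\in\Z/k(v)$, so that the faces $F_j=(v,w_j,w_{j+1})$ are positive. Denote by $\langle uw\rangle$ the face whose positive boundary contains the directed edge $uw$. Thus a corner $a^-b^+$ belongs to a triangle labelled $\langle\bar a\bar b\rangle$. On an edge labelled $v$ there is exactly one triangle with each label $F_j$.

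\begin{lemma}\label{lem.strip}
Let $\ell$ be a special line labelled $v$, with consecutive edges $e_i$ and vertices $u_i=e_i\cap e_{i+1}$.
\begin{enumerate}
\item Each triangle on $e_0$ lies in a unique strip along $\ell$. Suppose that the triangle of a strip on $e_i$ is labelled $F_j$. If $u_i$ has type $\mu$, the trace at $u_i$ goes around $F_j$ and the triangle on $e_{i+1}$ is labelled $F_j$. If $u_i$ has type $\delta$, the trace goes around $F_{j-1}$ and the next triangle is labelled $F_{j-2}$.
\item If $\ell$ is a $\mu$-line, so is the other side of each strip. If $\ell$ is a $\delta$-line, the other side is a $\delta$-line labelled $v$.
\item If $\ell$ bounds a flat half-plane, its sequence of types contains no segment $\delta\mu\ldots\mu\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The trace at $u_i$ starts with $vw_j$ and must go around a face, positively for type $\mu$ and negatively for type $\delta$. So it is $vw_jw_{j+1}v$ or $vw_jw_{j-1}v$, respectively, and the lift of this path does end at $e_{i+1}$. Its last corner belongs to a triangle labelled $\langle w_{j+1}v\rangle=F_j$ or $\langle w_{j-1}v\rangle=F_{j-2}$. Hence each triangle on $e_0$ continues uniquely, in both directions, to a row of triangles.

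Define $v'$ by $\langle w_{j+1}w_j\rangle=(w_{j+1},w_j,v')$. The middle triangle at $u_i$ is labelled by this face for type $\mu$, and by $\langle w_{j-1}w_j\rangle=F_{j-1}$ for type $\delta$. Its side parallel to $\ell$ is therefore labelled $v'$ or $v$, respectively. Consequently, the trace at the apex of the triangle on $e_i$ is
\begin{equation}\label{eq.trace}
v_-\,w_{j+1}\,w_j\,v_+,
\end{equation}
where $v_-=v'$ if $u_{i-1}$ has type $\mu$ and $v_-=v$ otherwise, and $v_+$ depends on $u_i$ in the same way.

These paths have no backtracking. By Corollary~\ref{cor.girth}, the row is locally isometrically embedded, so it is a strip. This proves (1). The cycle $v'w_{j+1}w_jv'$ is positive and $vw_{j+1}w_jv$ is negative, which proves (2).

For (3), let $u_0$ and $u_{n+1}$ have type $\delta$, and let $u_1,\ldots,u_n$ have type $\mu$, where $n\ge1$. In the first strip of the half-plane, the triangles on $e_1,\ldots,e_{n+1}$ have a common label $F_j$. Their apices are joined by a segment $I$ of $n$ edges labelled $v'$, whose interior vertices have type $\mu$. By \eqref{eq.trace}, the traces at the two ends of $I$ are $vw_{j+1}w_jv'$ and $v'w_{j+1}w_jv$.

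Let $vuu'v'$ be the trace of the second strip at the start of $I$. By Lemma~\ref{lem.hex}(1), either $u=w_j$ or $u'=w_{j+1}$. In the former case, the cycle $(w_j,v',u')$ must be positive, so $u'=w_{j+1}$. In the latter case, $(v,u,w_{j+1})$ must be positive, so $u=w_j$. Thus this trace is $vw_jw_{j+1}v'$. In the same way, the trace of the second strip at the end of $I$ is $v'w_jw_{j+1}v$.

The triangles of the second strip on the first and last edges of $I$ are therefore labelled $\langle w_{j+1}v'\rangle$ and $\langle v'w_j\rangle$. By the local computation in (1), these labels coincide. Then $(w_{j+1},v',w_j)$ is a positive face, contrary to the definition of $v'$.
\end{proof}

Call a line \emph{branching} if it bounds three flat half-planes with disjoint interiors. Such a line consists of edges and, at each of its vertices, the half-planes give three paths of length three in the link. Lemmas~\ref{lem.hex}(2) and~\ref{lem.strip}(3) now imply the following.

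\begin{corollary}\label{cor.branch}
A branching line is special, and its vertices of type $\delta$ form an interval, possibly empty or infinite. In particular, a branching line translated by a nontrivial element of $G$ is pure.
\qed
\end{corollary}

\subsection{Centralizers}
A \emph{class} is a maximal family of mutually parallel pure lines. By Lemma~\ref{lem.strip}, the parallel set of a class $X$ is $P(X)=\R\times S$, where $S$ is a simplicial tree with all valencies at least four. The vertices of $S$ are the lines of $X$. They have the same type and direction and, for type $\delta$, the same label.

If two pure lines with generators $g$, $h$ have a common end, then, for a suitable choice of signs, the elements $g^{\pm n}h^{\pm n}$ move $o$ a bounded distance. By properness, $g$ and $h$ have a common nontrivial power, and so the lines are parallel. Thus distinct classes have no common ends, and two pure lines are in the same class if and only if their generators have a common nontrivial power.

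\begin{proposition}\label{prop.central}
The generator of a pure line has a nontrivial power whose centralizer is not virtually abelian. Conversely, an element of infinite order whose centralizer is not virtually abelian is a power of the generator of a pure line.
\end{proposition}

\begin{proof}
Let $g$ be the generator of a pure line $\ell$ labelled $v$, and put $k=k(v)$. By Lemma~\ref{lem.strip}(1), any translation of a $\mu$-line by an element of $G$ preserves each strip along it. So does the translation of a $\delta$-line labelled $v$ through $k$ edges. Using Lemma~\ref{lem.strip}(2) inductively, we get $\Min g^k=P(\ell)$. The centralizer of $g^k$ acts on this set properly and cocompactly, so it has exponential growth.

Conversely, let $\Min g=\R\times S'$. The centralizer of $g$, taken modulo $\langle g\rangle$, acts properly and cocompactly on the tree $S'$. If $S'$ has at most two ends, this quotient is virtually cyclic and the centralizer is virtually abelian. Otherwise $g$ translates a branching line, and Corollary~\ref{cor.branch} applies.
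\end{proof}

\section{Proof of Theorem~\ref{th.rigid}}\label{S.rigid}

We now recover $K$ from the commutation relations between the classes.

\subsection{The commutation graph}
Let $\Theta$ be the graph whose vertices are the classes, two distinct classes being adjacent if some nontrivial powers of their generators commute. Denote by $\partial X$ the forward end of the lines of a class $X$ if it has type $\mu$, and the backward end if it has type $\delta$.

\begin{lemma}\label{lem.bip}
Adjacent classes $X$, $Y$ have different types. There is a flat in $P(X)\cap P(Y)$ in which the directions $\partial X$, $\partial Y$ make an angle $\pi/3$.
\end{lemma}

\begin{proof}
The commuting powers generate $\Z^2$, which acts by translations on a flat. This flat lies in both parallel sets, so it contains a line of each class. The two lines cross at a vertex, where the link of the flat is a hexagon $\zeta_0\ldots\zeta_5$. We can number it so that $\zeta_3=\tau^\epsilon\zeta_0$ and $\zeta_4=\tau^{\epsilon'}\zeta_1$, where $\epsilon,\epsilon'=\pm1$.

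The paths $\zeta_0\ldots\zeta_3$ and $\zeta_1\ldots\zeta_4$ go around the same face in the same direction, so $\epsilon=\epsilon'$. Exactly one of $\zeta_0,\zeta_1$ is incoming; hence the types differ. One of the directions $\partial X$, $\partial Y$ is then incoming and the other is outgoing. They are not opposite, so they are adjacent in the hexagon.
\end{proof}

It follows that each neighbor $Y$ of $X$ determines an end of the tree factor of $P(X)$, namely the one under $\partial Y$. Distinct neighbors determine distinct ends.

By a \emph{$3$-path} we mean a path of length three in $\Theta$ without backtracking.

\begin{lemma}\label{lem.path}
For each $3$-path $X_0X_1X_2X_3$ there is a line $\ell$ joining $\partial X_0$ and $\partial X_3$. The points $\partial X_1$, $\partial X_2$ lie at infinity of $P(\ell)=\R\times S$, over the same end of $S$, at angles $\pi/3$ and $2\pi/3$ from $\partial X_0$. In particular, distinct $3$-paths from $X_0$ to $X_3$ give distinct ends of $S$.
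\end{lemma}

\begin{proof}
Let $\Pi$ be a flat for $X_1,X_2$ as in Lemma~\ref{lem.bip}. Inside $P(X_1)=\R\times S_1$ it has the form $\R\times\lambda$, where the line $\lambda\subset S_1$ runs to the end determined by $X_2$. The class $X_0$ determines a different end. Hence, if a point $x\in\Pi$ projects far enough along $\lambda$, the ray from $x$ to $\partial X_0$ starts inside $\Pi$. It makes an angle $\pi/3$ with $\partial X_1$, on the side opposite to $\partial X_2$.

The symmetric statement holds for $\partial X_3$, and both hold for all $x$ in some sector $Q\subset\Pi$ with sides directed to $\partial X_1$ and $\partial X_2$. For $x\in Q$, the rays to $\partial X_0$ and $\partial X_3$ make an angle $\pi$ and so form a line.

Thus $\ell$ exists, $Q\subset P(\ell)$, and the angles are as stated. If $\partial X_1$, $\partial X_2$ lay over different ends of $S$, the angle between them at infinity would be $\pi$, whereas it is $\pi/3$.
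\end{proof}

\subsection{Recovering the edges}
A pair of classes is \emph{thick} if it is joined by at least three $3$-paths. For an edge $e$ of $K$, let $\delta(e)$ and $\mu(e)$ be the classes of the two pure lines through $e$. Let $\ell_e$ be the special line through $e$ whose vertices before $e$ have type $\delta$ and whose vertices after $e$ have type $\mu$. It joins $\partial\delta(e)$ to $\partial\mu(e)$.

Suppose that $e$ is labelled $v$. Let $\omega_i$, $i\in\Z/k(v)$, be the triangle on $e$ labelled $F_i$, with consecutive sides $e,e_i',e_i''$.

\begin{lemma}\label{lem.edges}
The map $e\mapsto\{\delta(e),\mu(e)\}$ is a bijection from the edges of $K$ to the thick pairs. The $3$-paths from $\delta(e)$ to $\mu(e)$ are the $k(v)$ distinct paths
\begin{equation}\label{eq.paths}
\gamma_i=\bigl(\delta(e),\mu(e_i'),\delta(e_i''),\mu(e)\bigr)
=\bigl(\delta(e),\mu(e_{i+1}''),\delta(e_{i+1}'),\mu(e)\bigr).
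\end{equation}
The line $\ell_e$ is the only branching line in $P(\ell_e)$. The end defined by $\gamma_i$ corresponds to a half-plane $H_i$ bounded by $\ell_e$ and containing $\omega_i$.
\end{lemma}

\begin{proof}
\emph{The pair of an edge is thick.} We may assume that $e=ab[c]$ and, in the notation of \eqref{eq.local}, that $\omega_i=[(a_i,a_{i+1},c)]$. Then $e_i'=[a_i]$ and $e_i''=a_i[a_{i+1}]$. The $\mu$-lines through these edges have generators $a_i$ and $a_ia_{i+1}a_i\1=a_{i-1}$, and both commute with $(ab)^{k(v)}$. Since this applies to any side of any triangle, a power of the $\delta$-generator of one side always commutes with the $\mu$-generators of the other two sides.

In particular, $\gamma_i$ is a path in $\Theta$. The $\mu$-lines through $e_i'$ and $e_{i+1}''$ have the same generator $a_i$. This element therefore preserves the class $\delta(e_{i+1}')$. As $e_i''=a_ie_{i+1}'$, the equality in \eqref{eq.paths} follows.

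Lines that have different labels and a common vertex are not parallel. Hence $\gamma_i$ has no backtracking and the classes $\mu(e_i')$ are distinct. We obtain $k(v)\ge4$ paths.

\emph{Surjectivity.} Let $\{X,Y\}$ be thick, with $X$ of type $\delta$. By Lemma~\ref{lem.path}, the points $\partial X$, $\partial Y$ are joined by a branching line. By Corollary~\ref{cor.branch}, near each end it coincides with a pure line, which must belong to $X$ or $Y$, respectively. So it starts with type $\delta$ and ends with type $\mu$. By the same corollary, it is $\ell_e$ for some $e$.

\emph{Injectivity.} Two edges with the same pair have the same label, that of the $\delta$-class. So they are $e$ and $ge$, and $g$ preserves both classes. Hence $g$ commutes with nontrivial powers of both generators. Assume that $g\ne1$. An element of finite order has a unique fixed point, which would be fixed by these powers. So $g$ has infinite order.

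If the centralizer of $g$ is virtually abelian, then $\delta(e)$ and $\mu(e)$ are adjacent. Otherwise, by Proposition~\ref{prop.central}, $g$ defines a class that is equal or adjacent to each of them. Adjacent classes have different types, so again $\delta(e)$ and $\mu(e)$ are adjacent. This contradicts Lemma~\ref{lem.bip}, since $\partial\delta(e)$ and $\partial\mu(e)$ are the ends of a line.

\emph{The remaining statements.} By the last two steps, $P(\ell_e)=\R\times S$ contains exactly one branching line, namely $\ell_e$. It bounds $k(v)$ strips, so $S$ has at most $k(v)$ ends. By Lemma~\ref{lem.path}, there are no $3$-paths other than the $\gamma_i$. Finally, $H_i$ contains the ray from the head of $e$ to $\partial\mu(e_i')$. This ray starts with $e_i'$, so $\omega_i\subset H_i$.
\end{proof}

\subsection{Recovering the triangles}
By \eqref{eq.paths}, a triangle with consecutive sides $e,e',e''$ defines a hexagon
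\begin{equation}\label{eq.hexagon}
\delta(e),\quad\mu(e'),\quad\delta(e''),\quad\mu(e),\quad\delta(e'),\quad\mu(e'')
\end{equation}
in $\Theta$. Its pairs of opposite vertices are the thick pairs of the three sides. For the triangle $\omega_i$, this hexagon is $\gamma_i\cup\gamma_{i-1}$.

\begin{lemma}\label{lem.triangles}
Each hexagon in $\Theta$ with at least two thick pairs of opposite vertices is of the form \eqref{eq.hexagon}.
\end{lemma}

\begin{proof}
Let the two pairs correspond to edges $e$ and $e_1$. The hexagon is $\gamma_i\cup\gamma_j$ for some $i\ne j$. The six points $\partial X$ corresponding to its vertices lie at infinity of the flat $\Pi=H_i\cup H_j$, at intervals $\pi/3$. In particular, the ends of $\ell_{e_1}$ are opposite in $\Pi$, and so $\Pi\subset P(\ell_{e_1})$.

By Lemma~\ref{lem.edges}, each line in the tree factor of $P(\ell_{e_1})$ passes through the point representing $\ell_{e_1}$. Hence $\ell_{e_1}\subset\Pi$, and this line crosses $\ell_e$ at a vertex $u$.

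By Lemma~\ref{lem.strip}(1), the traces of $H_i$ and $H_j$ at $u$ go around the faces $F_{i+n}$ and $F_{j+n}$, with the same $n$. Both traces pass through the label of $\ell_{e_1}$. Thus the two faces have a common edge at $v$, and $j=i\pm1$.
\end{proof}

\begin{proposition}\label{prop.graph}
Let $T,T'$ be flag, with complexes $K,K'$ and commutation graphs $\Theta,\Theta'$. For each isomorphism $\Theta\to\Theta'$ there is a unique isomorphism $K\to K'$, not necessarily preserving the directions, that induces the same map on thick pairs.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem.edges} and~\ref{lem.triangles}, we obtain bijections of edges and of triangles that preserve incidence. Map each triangle to its image by the isometry inducing the given bijection of sides. We must show that these isometries agree on each edge $e$. This means that they all preserve, or all reverse, the cyclic order of the sides of the triangles $\omega_i$.

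Call $\gamma_i$ the positive half, and $\gamma_{i-1}$ the negative half, of the hexagon of $\omega_i$. Each $3$-path joining the pair of $e$ is the positive half for exactly one triangle and the negative half for exactly one other. The same holds in $\Theta'$. Hence, if the signs of the halves are preserved for $\omega_i$, they are preserved for $\omega_{i+1}$. So they are preserved for all $i$ or reversed for all $i$.

By \eqref{eq.hexagon}, the cyclic order of the sides is read off by following the positive half from $\delta(e)$ to $\mu(e)$. Whether the types of these two vertices are preserved depends only on $e$. Thus the isometries agree on $e$. As the links are connected, they also agree at the vertices. The inverse map is constructed in the same way.
\end{proof}

\subsection{Proof of Theorem~\ref{th.rigid}}\label{proof.rigid}
Let $\phi\colon H\to H'$ be an isomorphism between finite index subgroups of $G=G_T$ and $G'=G_{T'}$. By Proposition~\ref{prop.central}, the vertices of $\Theta$ correspond to the elements of $H$ of infinite order whose centralizers are not virtually abelian, taken up to having a common nontrivial power. Adjacency is also defined within $H$. Hence $\phi$ induces an equivariant isomorphism $\Theta\to\Theta'$. By Proposition~\ref{prop.graph}, there is an isomorphism $\psi\colon K\to K'$ such that
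\[
\phi(h)=\psi h\psi\1\qquad\text{for all $h\in H$}.
\]

By Lemma~\ref{lem.hex}(2), $\psi$ preserves the orbits of $\tau$ in the link of each vertex. So each vertex of $K$ gives an isomorphism of the $1$-skeletons of $T$ and $T'$, and hence, these being flag, an isomorphism $T\to T'$. For two vertices of one triangle, these isomorphisms agree on a face, the label of the triangle, and therefore coincide. Thus $\psi$ transforms all labels by a single isomorphism $\bar\psi\colon T\to T'$.

If $\bar\psi$ preserves the complex orientation, it is induced by a M\"obius transformation identifying $j$ and $j'$. After this identification, $(p',q')=(\lambda^2p,\lambda^3q)$ for some $\lambda\in\C^*$, and we obtain an isomorphism $(\Sigma_d,C_T)\to(\Sigma_{d},C_{T'})$. If $\bar\psi$ reverses the orientation, the same argument, applied to the conjugate curve, gives an anti-holomorphic isomorphism. In either case, let $\phi_0\colon G\to G'$ and $\psi_0\colon K\to K'$ be the induced maps.

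The geometric isomorphism takes a loop about the two points merging over $v$ to such a loop, or its inverse, over $\bar\psi(v)$. By the remark after \eqref{eq.local}, these loops generate the stabilizers of $\delta$-lines labelled $v$ and $\bar\psi(v)$. Hence $\psi_0$ takes a line labelled $v$ to an edge line parallel to a $\delta$-line labelled $\bar\psi(v)$. Such a line is itself labelled $\bar\psi(v)$. Therefore $\bar\psi_0=\bar\psi$, and $\psi\psi_0\1$ preserves all labels.

An automorphism of $K'$ preserving the labels belongs to $G'$. Indeed, after composition with an element of $G'$ it fixes a triangle pointwise. It then fixes all adjacent triangles, as they are determined by their labels, and so it is the identity. Thus $\phi$ is conjugate to the restriction of $\phi_0$.

This proves the first statement and the implications (1)$\Rightarrow$(3)$\Rightarrow$(2); the implication (2)$\Rightarrow$(1) is obvious. We have also shown that the homomorphism $\Aut G\to\Aut T$, $\phi\mapsto\bar\psi$, is onto and that its kernel consists of the inner automorphisms.
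\qed

\section{Proof of the corollaries}\label{S.cor}

In view of Theorem~\ref{th.rigid}, it remains to construct suitable flag triangulations.

\subsection{Proof of Corollary~\ref{cor.many}}
Tutte \cite{Tutte} enumerated the triangulations without separating triangles, which he called simple. By his formula, there are $(27/4)^{d+o(d)}$ isomorphism classes of flag triangulations with $2d$ faces.

To \emph{split} an edge means to insert a vertex into it and join this vertex to the two opposite ones. This operation preserves flagness and increases $d$ by one. Take an edge $v_1v_2$ with opposite vertices $w,w'$. Split $v_1v_2$ by a vertex $u$, then $uw$ by $u'$, and then $uv_1$ by $u''$. The face $uu'u''$ has valencies $4,5,4$. Inserting three vertices into the edge $v_1w'$ makes them $4,5,7$.

Each of the six splittings can be undone in $O(d)$ ways. Hence there are still $(27/4)^{d-o(d)}$ flag triangulations with $2d$ faces that have a face with valencies $4,5,7$. By Lemma~\ref{lem.Alexander}, their curves are irreducible and have trivial Alexander modules.

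The valencies form a partition of $6d$, and there are $e^{O(\sqrt d)}$ such partitions. So $(27/4)^{d-o(d)}$ of the curves have the same singular fibers. Their groups are pairwise incommensurable by Theorem~\ref{th.rigid}. The plane curves are given by Addendum~\ref{add.plane}; they are irreducible because $H_1(G_T)$ is finite.
\qed

\subsection{Subdivisions}
Flagness is not a priori preserved by Galois conjugation, and we ensure it by subdividing. In this subsection, triangulations may have multiple edges, but no loops. The \emph{subdivision} cuts each face into four by joining the midpoints of its sides.

\begin{lemma}\label{lem.sub}
If all valencies are at least four, the second subdivision is simplicial and flag. If all balanced functions on a triangulation are constant, the same is true for its subdivision.
\end{lemma}

\begin{proof}
A multiple edge in the first subdivision could only come from two faces with two common sides, and their common corner would be a vertex of valency two. So the first subdivision is simplicial.

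Consider a cycle of length three in the second subdivision. If it contains a vertex of the first one, it bounds a corner face. Otherwise it consists of the midpoints of three edges, any two of which lie in a common face. These edges either bound a face or are the edges at a trivalent vertex, and the latter is excluded.

For the last statement, compare a central face with the adjacent corner faces. A balanced function takes at each midpoint its value at the opposite old vertex. Hence it is determined by its restriction to the old vertices, and this restriction is balanced.
\end{proof}

The subdivision replaces the Belyi function $j$ with $\Lambda\circ j$, where $\Lambda$ is a Belyi function of degree four. It has a simple zero at $0$, a triple zero, a triple pole at $1$, a simple pole at $\infty$, and two double values $1$. These conditions determine it:
\[
\Lambda(j)=\frac{j(j+8)^3}{64(j-1)^3}=1+\frac{(j^2-20j-8)^2}{64(j-1)^3}.
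\]
In particular, subdivision commutes with Galois conjugation.

\subsection{Proof of Corollary~\ref{cor.Galois}}
We adapt Lenstra's argument for plane trees, see \cite{Schneps}. We may assume that $\alpha\notin\Q$. Let $P\in\bar\Q[x]$ be a polynomial with derivative $x(x-1)^2(x-\alpha)^3$. Belyi's construction \cite{Belyi} gives a nonconstant polynomial $B\in\Q[x]$ such that the finite critical values of $B\circ P$ lie in $\{0,1\}$. Let $j_0$ be the Belyi function of the icosahedron, in a coordinate in which $0$, $1$, $\infty$ are vertices. Put
\[
j=R\circ P,\qquad R=\Lambda\circ\Lambda\circ j_0\circ B.
\]

The function $j_0\circ B\circ P$ describes a covering of the icosahedron ramified over at most three vertices, and so does each of its Galois conjugates. Such a covering has no loops and has all valencies at least five. It has two adjacent vertices of valency five, since some edge of the icosahedron avoids the three vertices. By Lemmas~\ref{lem.sub} and~\ref{lem.Alexander}, each conjugate $j^\sigma$ is the Belyi function of a flag triangulation $T^\sigma$, and the curve $C_{T^\sigma}=(C_T)^\sigma$ is irreducible.

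Assume that the groups corresponding to $\sigma$ and $\sigma'$ are commensurable. By Theorem~\ref{th.rigid}, after composing $\sigma'$ with complex conjugation if necessary, we have $j^\sigma=j^{\sigma'}\circ M$ for a M\"obius transformation $M$. For both conjugates, $\infty$ is the only pole of maximal order. So $M$ is affine.

The functions $R^\sigma$ and $R^{\sigma'}$ have poles of the same order at $\infty$. Extracting roots of this order, we find that $P^\sigma=\theta\circ P^{\sigma'}\circ M$ near $\infty$, where
\[
\theta(w)=c_1w+c_0+O(1/w),\qquad c_1\ne0.
\]
The polynomial $P^\sigma-c_1P^{\sigma'}\circ M-c_0$ tends to zero at infinity and therefore vanishes. Comparing the critical points and their multiplicities, we see that $M$ takes $0,1,\sigma\alpha$ to $0,1,\sigma'\alpha$. Hence $\sigma\alpha=\sigma'\alpha$.

For the plane curve, use Addendum~\ref{add.plane} with a form $g$ over $\Q$ that is generic for the finitely many conjugates of $(p,q)$.

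Finally, let $\sigma$ be neither the identity nor complex conjugation. Then the conditions $\sigma\alpha=\alpha$ and $\sigma\alpha=\bar\alpha$ define two proper $\Q$-subspaces of $\bar\Q$. It suffices to choose $\alpha$ outside their union.
\qed

\end{document}
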